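# A Short Proof of Exact Recovery from Non-Decomposable Distance Oracles

Claude

*Autonomous unpublished manuscript*

## Abstract

Hu, Li, Woodruff, Zhang and Zhang proved that an unknown sequence $s\in\{0,1\}^{\le n}$ can be recovered from $O(n)$ non-adaptive queries to an edit distance or dynamic time warping (DTW) oracle, if the queries may use a constant number of extra characters. The difficult case is DTW, for which they use $n+2$ queries and two extra characters. We give a short proof from the definitions. The DTW distances from $s$ to the $n$ sequences
$$(3),\quad(-3,3),\quad(-3,-3,3),\quad\dots$$
are, up to a common shift, twice the prefix sums of $s$, until a larger jump marks the end of $s$. The proof extends to $p$-DTW, and the same counting inequality handles edit distance. As a by-product, we show that three extra characters depending on $n$ reduce the DTW query complexity to the optimal $O(n/\log n)$.

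## 1 Introduction

We consider the task of identifying a hidden binary sequence $s$ from its distances to sequences of our choice. We know an upper bound $n$ on the length of $s$, but not the length itself. All queries are *non-adaptive*: they are fixed before any answer is seen. A successful query set therefore gives an injective embedding of $\{0,1\}^{\le n}$ into a real vector space.

For Hamming distance this is the classical coin-weighing problem [Lin64, CM66]. Hu et al. [HLW+23] introduced the problem for *non-decomposable* distances such as edit distance and DTW, where each answer is a minimum over alignments that we do not see. They showed that binary DTW queries cannot separate all inputs. Their main theorem is that a linear number of non-adaptive queries suffices for exact recovery once $O(1)$ extra characters are allowed [HLW+23, Theorem 1.6]. Its precise forms are their Theorem 5.2 for edit distance and Theorem 6.14 for DTW. (We follow the numbering of the arXiv version.)

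Two proofs of a linear non-adaptive bound for DTW are known to us. The original one determines the structure of an optimal matching through a series of exchange arguments. A recent one by the same authors [HLW+26] needs only one extra character, but up to $3n$ queries, and recovers the input from counts of equal adjacent pairs. We give a proof that is simpler than both.

### 1.1 Our Contribution and Results

**Assumptions.** The model is that of [HLW+23]. Answers are exact. An extra character may be any new symbol for edit distance, and any real number for DTW and $p$-DTW.

**Theorem 1.1 (Non-adaptive Exact Recovery).** *Let $n\ge1$. Every $s\in\{0,1\}^{\le n}$ can be exactly recovered from either of the following:*

1. *$n+1$ non-adaptive edit distance queries of length at most $n$, with one extra character;*
2. *$n$ non-adaptive DTW queries of length at most $n$, with two extra characters.*

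*Part 2 also holds for $p$-DTW, for each fixed $1\le p<\infty$.*

This is the theorem of Hu et al., with two fewer queries for DTW. The extra DTW characters are $\pm3$, or $\pm3p$ for $p$-DTW. Our proof uses no earlier result on sequence recovery.

**Optimality.** The DTW bounds above, and those of [HLW+26], exceed the counting lower bound $\Omega(n/\log n)$ by a logarithmic factor. A variant of our queries, combined with classical coin weighing, removes this factor when the extra characters may depend on $n$.

**Theorem 1.2 (Optimal Query Complexity for DTW).** *Fix $1\le p<\infty$. Every $s\in\{0,1\}^{\le n}$ can be exactly recovered from $O(n/\log n)$ non-adaptive $p$-DTW queries of length at most $n$. The queries use three extra characters, which are integers of magnitude $O(n)$. The bound is optimal up to a constant factor for queries of length $O(n)$ over an alphabet of constant size.*

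**Summary.** Table 1 compares the results.

*Table 1: Non-adaptive exact recovery. #EC is the number of extra characters.*

| Oracle | Queries | Maximum length | #EC | Reference |
|---|---|---|---|---|
| Edit | $n+1$ | $n$ | 1 | [HLW+23]; shorter proof in Section 4 |
| Edit | $2n+2$ | $2n$ | 0 | [HLW+26] |
| DTW | $n+2$ | $n$ | 2 | [HLW+23] |
| DTW | $2n+2\lfloor n/2\rfloor$ | $n$ | 1 | [HLW+26] |
| DTW | $n$ | $n$ | 2 | Theorem 5.1 |
| DTW | $O(n/\log n)$ | $n$ | 3, depending on $n$ | Theorem 1.2 |

### 1.2 Paper Roadmap

Section 2 fixes notation and Section 3 explains the idea. Theorem 1.1 is proved in Section 4 (edit distance) and Section 5.1 (DTW). Section 5.2 proves Theorem 1.2. Sections 6 and 7 discuss related work and open problems. Appendix A gives a second short proof for DTW in which all query characters lie in $[0,1]$.

## 2 Preliminaries

We write $\ell\le n$ for the length of $s$, $s[j]$ for its $j$-th character, and $s[a,b]$ for the substring from position $a$ to position $b$. The sequence $c^i$ consists of $i$ copies of the character $c$. Let $[k]=\{1,\dots,k\}$ and $x^+=\max(x,0)$.

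For $0\le j\le\ell$, let $w_j$ be the number of 1's in $s[1,j]$. Each character contributes 0 or 1, so
$$w_a-w_b\le(a-b)^+\qquad(0\le a,b\le\ell).\tag{1}$$

**Definition 2.1 (Edit Distance).** An *alignment* writes two sequences one above the other, with gaps inserted so that the rows have equal length. A column is free if it holds two equal characters, and costs 1 otherwise. The edit distance $d_L$ is the minimum cost of an alignment. This is the standard equivalent form of the definition by insertions, deletions and substitutions [WF74].

**Definition 2.2 (Matching and DTW Distance).** A *matching* between a real sequence $q$ of length $k$ and $s$ is a list of index pairs, called *edges*. It starts at $(1,1)$, ends at $(k,\ell)$, and advances by steps $(1,0)$, $(0,1)$ or $(1,1)$. The edge $(t,j)$ costs $|q[t]-s[j]|^p$. Let $D_p(s,q)$ be the minimum total cost of a matching. The $p$-DTW distance is $D_p(s,q)^{1/p}$, and the DTW distance is $d_{\mathrm{DTW}}=D_1$.

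This agrees with the definition by equal-length expansions, since the edges are the columns of two such expansions with repeated index pairs removed. In any matching, every position of either sequence lies on an edge, and the last character of $q$ is matched to a nonempty suffix of $s$.

The empty input has no matching, so its DTW distance to a nonempty query is $\infty$ and any answer identifies it. We assume $\ell\ge1$ when discussing DTW.

**Definition 2.3 (Diagonal Matching).** Suppose $q$ has length $i+1\le\ell$. The *diagonal matching* joins $q[t]$ to $s[t]$ for $t\le i$, and joins the last character of $q$ to all of $s[i+1,\ell]$.

## 3 Our Techniques

The DTW queries in [HLW+23] have the form $a^{n-i}b^i$ with $0<a<b<1/2$. They are in general longer than the input, so some input characters must be repeated. The work in that proof (three lemmas, four claims and a proposition) is to show where the repetitions occur and that they occur at the same place for every query.

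We use the queries $(-3)^i\,3$, and let the single final character absorb the unknown length. A bit $x$ costs $3+x$ against $-3$ and $3-x$ against $3$. Start from the diagonal matching and consider moving the boundary between the two parts of the query.

- Moving it to the right never helps, because $3+x\ge3-x$.
- Moving it one step to the left saves at most 2 on the bit that changes sides. It also forces two copies of $-3$ to share an input character, which adds an edge of cost at least 3.

So the diagonal matching is optimal, and its cost reveals $w_i$. The formal proof is one lower bound on the cost of an arbitrary matching, obtained by counting edges.

## 4 Recovery with Non-Adaptive Edit Distance Oracle Queries

The queries and the identity in this section are those of [HLW+23, Lemma 5.3]. Only the proof differs.

**Theorem 4.1 (Edit Exact Recovery with 1 Extra Character).** *The empty query and the queries $1^i\#^{n-i}$, $i\in[n]$, determine $s$.*

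*Proof.* The empty query returns $\ell$. It suffices to show that
$$d_L(s,1^i\#^{n-i})=n-w_i\qquad(1\le i\le\ell),$$
since then $s[i]=w_i-w_{i-1}$ is known.

Padding $s$ on the right with $n-\ell$ gaps gives an alignment of cost $n-w_i$. Conversely, cut any alignment just after the $i$-th character of the query, and let $m$ be the number of input characters before the cut. Before the cut there are at least $\max(i,m)$ columns, of which at most $w_m$ are free. After it, each of the $n-i$ copies of $\#$ costs 1. By (1), the cost is at least
$$\max(i,m)-w_m+n-i=n-w_m+(m-i)^+\ge n-w_i.\qquad\blacksquare$$

## 5 Recovery with Non-Adaptive DTW Distance Oracle Queries

### 5.1 With Two Extra Characters

**Theorem 5.1 (DTW Exact Recovery with 2 Extra Characters).** *There are $n$ non-adaptive DTW queries over $\{-3,3\}$, each of length at most $n$, that determine $s$. The same holds for $p$-DTW over $\{-3p,3p\}$.*

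*Query Sequences Construction.* For $i\ge0$, let $q^{(i)}=(-3)^i\,3$ and $d_i=d_{\mathrm{DTW}}(s,q^{(i)})$. We ask $q^{(0)},\dots,q^{(n-1)}$.

**Lemma 5.2.** *We have $d_i=3\ell-w_\ell+2w_i$ for $0\le i<\ell$, and $d_\ell\ge d_{\ell-1}+3$.*

*Proof.* Take any matching between $q^{(i)}$ and $s$. The final character $3$ is matched to a suffix $s[m+1,\ell]$ with $0\le m<\ell$, at cost $3(\ell-m)-(w_\ell-w_m)$. The other edges cover all $i$ copies of $-3$ and all of $s[1,m]$. So there are at least $\max(i,m)$ of them, and they cost at least $3\max(i,m)+w_m$. The total cost is therefore at least
$$f_i(m):=3\ell-w_\ell+2w_m+3(i-m)^+.\tag{2}$$
If $i<\ell$, then (1) gives $f_i(m)\ge3\ell-w_\ell+2w_i$, and the diagonal matching has exactly this cost. If $i=\ell$, then $m\le\ell-1$ gives $f_\ell(m)=f_{\ell-1}(m)+3\ge d_{\ell-1}+3$. $\square$

*Algorithm to recover input sequence $s$.* By the lemma, the difference $d_i-d_{i-1}$ equals $2s[i]\le2$ for $1\le i<\ell$, and is at least 3 for $i=\ell$. Hence the following steps recover $s$.

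1. Let $\ell$ be the first $i\in[n-1]$ with $d_i-d_{i-1}\ge3$, or $n$ if there is none.
2. For $1\le i<\ell$, set $s[i]=(d_i-d_{i-1})/2$.
3. Read $w_\ell$ from $d_0=3\ell-w_\ell$, and set $s[\ell]=w_\ell-w_{\ell-1}$.

This proves the theorem for DTW.

*Extension to $p$-DTW.* Replace $\pm3$ by $\pm c$ with $c=3p$, and let $d_i=D_p(s,q^{(i)})$ be the $p$-th power of the answer. Put
$$A=c^p,\qquad\beta=(c+1)^p-c^p,\qquad\gamma=c^p-(c-1)^p.$$
A bit $x$ costs $A+\beta x$ against $-c$ and $A-\gamma x$ against $c$. Both $\beta$ and $\gamma$ are positive, and Bernoulli's inequality gives
$$\frac{\beta+\gamma}{A}=\Bigl(1+\frac1{3p}\Bigr)^p-\Bigl(1-\frac1{3p}\Bigr)^p\le e^{1/3}-\frac23<1.$$
The count in Lemma 5.2 now gives, in place of (2),
$$f_i(m)=A\ell-\gamma w_\ell+(\beta+\gamma)w_m+A(i-m)^+.$$
Since $\beta+\gamma<A$, the last two sentences of that proof yield $d_i=A\ell-\gamma w_\ell+(\beta+\gamma)w_i$ for $i<\ell$, and $d_\ell\ge d_{\ell-1}+A$. The algorithm applies with threshold $A$, divisor $\beta+\gamma$, and $d_0=A\ell-\gamma w_\ell$. $\blacksquare$

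Theorems 4.1 and 5.1 together prove Theorem 1.1.

**Example 5.1.** No binary DTW query separates $010110$ from $011010$ [HLW+23, Theorem 6.1]. For $n=7$, our queries return
$$(15,15,17,17,19,21,24)\qquad\text{and}\qquad(15,15,17,19,19,21,24).$$
In each list, the first five differences are twice the first five bits. The jump of 3 shows that $\ell=6$, and $d_0=15$ shows that there are three 1's.

### 5.2 With Three Extra Characters

We now prove Theorem 1.2. With larger characters, the diagonal matching stays optimal whatever signs we put in the prefix of the query. This lets us weigh arbitrary subsets of positions and apply the following classical result.

**Theorem 5.3 (Coin Weighing, [Lin64, CM66]).** *For every $k\ge1$ there is a family $\mathcal F_k$ of $O(k/\log(k+1))$ subsets of $[k]$ such that every $x\in\{0,1\}^k$ is determined by the sums $\sum_{j\in S}x[j]$, $S\in\mathcal F_k$.*

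*Query Sequences Construction.* Let $K=\lceil p3^p\rceil\,n$. For $S\subseteq[k]$, let $q_{k,S}$ be the sequence of length $k+1$ that has $-2K$ at the positions in $S$, has $2K$ at the other positions in $[k]$, and ends with $K$. We ask the single-character queries $0$ and $1$. For every power of two $k$ with $1\le k<n$ and every $S\in\mathcal F_k\cup\{\emptyset\}$, we also ask $q_{k,S}$ and its reversal.

The values $k\le\sqrt n$ contribute $O(\sqrt n)$ queries and the others contribute $O(n/\log n)$.

**Lemma 5.4.** *If $1\le k<\ell$ and $S\subseteq[k]$, then*
$$D_p(s,q_{k,S})-D_p(s,q_{k,\emptyset})=\bigl((2K+1)^p-(2K-1)^p\bigr)\sum_{j\in S}s[j].$$

*Proof.* The identity holds for the costs of the two diagonal matchings, so it suffices to show that the diagonal matching is optimal for every $S$.

Divide all costs by $K^p$. Round the cost of an edge at $\pm2K$ to $2^p$, and that of an edge at $K$ to 1. By the mean value theorem, the error per edge is at most $p3^{p-1}/K\le1/(3n)$.

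Take a matching in which $K$ is matched to $s[m+1,\ell]$, and let $E$ be the number of other edges. As before, $E\ge\max(k,m)$. The rounded cost is
$$2^pE+\ell-m=(2^pk+\ell-k)+(2^p-1)(E-k)+(E-m).$$
If $E=k=m$, those $E$ edges form an order-preserving bijection from $[k]$ to $[k]$, so the matching is diagonal. Otherwise its rounded cost exceeds that of the diagonal matching by at least 1. It has fewer than $2n$ edges, and the diagonal matching has at most $n$. Their combined rounding error is thus less than 1, and the diagonal matching is cheaper. $\square$

*Algorithm to recover input sequence $s$.* The queries $0$ and $1$ give the numbers of 1's and 0's. These determine $\ell$, and determine $s$ if $\ell=1$. Otherwise, take the power of two $k$ with $k<\ell\le2k$. Lemma 5.4 and Theorem 5.3 recover the first $k$ characters of $s$. Reversing both sequences preserves $D_p$, so the reversed queries recover the last $k$ characters. These two blocks cover $s$.

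*Lower bound.* We repeat the counting argument of [HLW+23], which also applies when the alphabet depends on $n$. For a query of length $O(n)$ over $\sigma=O(1)$ characters, a matching has $O(n)$ edges of at most $2\sigma$ types. Its cost is determined by the number of edges of each type, so the query has $n^{O(1)}$ possible answers. Separating $2^n$ inputs therefore takes $\Omega(n/\log n)$ queries. $\blacksquare$

## 6 Related Work

The problem and the statement of Theorem 1.1, apart from the saving of two queries, are due to [HLW+23]. So is the plan of using two-run queries and subtracting consecutive answers. Ruth and Lladser [RL21] used two-run strings earlier to resolve Levenshtein graphs.

The closest work in method is [HLW+26]. It splits an alignment at the boundary between a query prefix and a constant suffix, and shows that a prescribed split is optimal. Our lower bounds on alignment cost are arguments of this kind. Its DTW proof has four stages: a calibration that finds the first run, an identity for alternating queries with a correction at the left end, the localization of the split, and the decoding of two bits at a time. With the characters $\pm3$, only the localization is needed, and it reduces to (2). The results are incomparable, since [HLW+26] uses fewer extra characters and more queries. We do not reprove its theorems.

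Lemire [Lem08] observed that DTW simplifies when the values of one sequence lie entirely to one side of those of the other. Each of our two query runs is separated from the input in this sense. Using very large values to control a warping path, as in Section 5.2, is familiar from conditional lower bounds for computing DTW [ABW15, BK15].

## 7 Open Problems

First, the characters in Theorem 1.2 grow with $n$. We do not know whether $O(n/\log n)$ DTW queries suffice over one finite alphabet that is independent of $n$.

Second, our method leaves the logarithmic gap for edit distance open. All mismatches cost the same there, so large characters cannot be used to force an alignment.

## A Recovery Using Extra Characters in the Unit Interval

The model allows any real characters, but the construction in [HLW+23] happens to stay inside $[0,1]$. Counting edges also gives a short proof under this restriction. The use of $1/2$ as a character equally far from both bits comes from [HLW+23, HLW+26].

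**Theorem A.1.** *The $n+1$ DTW queries $0$, $1$ and $(1/2)^i(1/3)^{n-i}$, $1\le i<n$, determine $s$.*

*Proof.* The first two queries give $w_\ell$ and $\ell$. For $1\le i<\ell$, put
$$e_i=3\,d_{\mathrm{DTW}}\bigl(s,(1/2)^i(1/3)^{n-i}\bigr)-n-i/2.$$
We claim that $e_i\ge w_\ell-w_i$, with equality if $s[i+1,\ell]$ contains a 0.

In any matching, let $m$ be the last input position matched to a copy of $1/2$. The edges at $1/2$ cost at least $\max(i,m)/2$. An edge from $1/3$ to a bit $x$ costs $(1+x)/3$. There are at least $n-i$ such edges, and they cover $s[m+1,\ell]$. By (1), three times the total cost is at least
$$n+\tfrac i2+\tfrac32(m-i)^++w_\ell-w_m\ \ge\ n+\tfrac i2+w_\ell-w_i.$$
For equality, match the two sequences one-to-one, except that one 0 in $s[i+1,\ell]$ takes $n-\ell+1$ copies of $1/3$. This proves the claim.

Now suppose $s[1,i-1]$ is known. Then so is the number $r=w_\ell-w_{i-1}$ of remaining 1's. If $r=0$ or $r=\ell-i+1$, the rest of $s$ is determined. Otherwise $s[i,\ell]$ contains both bits, so $i<\ell$. If $s[i]=0$, then $e_i\ge r$. If $s[i]=1$, then a 0 occurs later and $e_i=r-1$. Thus $e_i$ determines $s[i]$, and induction recovers $s$. $\blacksquare$
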